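\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\Cof}{\mathcal{C}}
\newcommand{\Fib}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}

\title[The model structure on the fibrant objects of a topos]{A short proof of the model structure on the fibrant objects of a topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frumin and Van den Berg showed that an interval with connections and a suitable dominance determine a Quillen model structure on the fibrant objects of an elementary topos. We give a short, self-contained proof of this theorem. Both lifting axioms are reduced to a single lemma, which is proved by lifting one homotopy backwards and then forwards. Strong homotopy equivalences are not needed, and the hypothesis that the interval has connections can be dropped.
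\end{abstract}

\maketitle

\section{Introduction}

A homotopy equivalence comes with two homotopies, and nothing in its definition relates one to the other. This is awkward when one wants homotopy equivalences to be the weak equivalences of a model structure, because the lifting axioms ask for diagrams which commute strictly. The usual remedy is to improve the homotopies until they are compatible, and much of the work in constructing the model structure goes into this improvement.

An instance is the main theorem of Frumin and Van den Berg \cite[Section 4]{FvdB}. Building on Orton and Pitts \cite{OP} and Gambino and Sattler \cite{GS}, they construct a model structure on the fibrant objects of an elementary topos with an interval and a class of cofibrations. No infinite colimits are involved, so the theorem applies to the effective topos. To obtain the lifting axioms, they show that a fibration which is a homotopy equivalence is a \emph{strong} homotopy equivalence, and then do the same for cofibrations. Each of these two proofs corrects a homotopy by filling a square in a function space, with the help of a connection. Finally, they characterise strong homotopy equivalences as certain retracts of Leibniz products and of Leibniz exponentials.

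The aim of this note is to show that the homotopies can be left as they are. Let $u$ be a cofibration with a retraction $r$, and take any homotopy $ur \simeq 1$. A lifting problem for $u$ against a fibration can be moved backwards along this homotopy. It then becomes a problem which $r$ solves, and the solution can be moved forwards again (Lemma~\ref{lem:key}). This gives one lifting axiom, and the other follows by the retract argument. What remains is to check that homotopy is an equivalence relation and to build the two factorisations.

The other proofs of such lifting axioms that we know also improve the homotopies. Cisinski \cite[Section 2.4]{Cis19} passes to duals of strong deformation retracts, and Sattler \cite[Section 4]{Sat} passes to fibrewise and then to strong homotopy equivalences. That connections can be avoided is to be expected from Cisinski's work on Grothendieck toposes \cite{Cis02}, and from the criteria of Henry \cite[Section 3]{Hen} and of Cavallo and Sattler \cite[Section 3]{CS}, which take both factorisations as given. The idea closest to Lemma~\ref{lem:key} occurs in the textbook proof that homotopy equivalences in a model category are weak equivalences \cite[Lemma 4.24]{DS}, \cite[Proposition 1.2.8]{Hov}. There one uses that a map $p$ with a section $s$ is a retract of $sp$, which is homotopic to the identity. That proof presupposes a model structure, whereas we use the dual observation on individual lifting problems in order to construct one. We have not seen this done elsewhere, although the lemma is elementary enough to be folklore. Our factorisations are those of \cite{FvdB}, and the use of the retract argument is standard.

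Section~\ref{sec:prelim} fixes terminology. Section~\ref{sec:setup} states the axioms and proves the lifting lemma. Section~\ref{sec:model} constructs the factorisations and proves the theorem; it ends with a short treatment of $\Pi$-types, on which the theorem does not depend. We assume only basic topos theory, and no result of \cite{FvdB} is used.

\section{Categorical preliminaries}\label{sec:prelim}

A \emph{square} from $u\colon A \to B$ to $p\colon X \to Y$ is a pair $(a,b)$ with $pa = bu$, and a \emph{filler} for it is a map $d$ with $du = a$ and $pd = b$:
\[
\xymatrix{ A \ar[r]^a \ar[d]_u & X \ar[d]^p \\ B \ar[r]_b \ar@{.>}[ur]^d & Y. }
\]
We write $u \pitchfork p$, and say that $u$ \emph{lifts against} $p$, if every such square has a filler. The maps against which all members of a given class lift are closed under composition, pullback and retracts.

\begin{definition}
Two classes of maps $(\mathcal L,\mathcal R)$ form a \emph{weak factorisation system} (WFS) if every map can be written as $qj$ with $j \in \mathcal L$ and $q \in \mathcal R$, and each class is determined by the other through the relation $\pitchfork$. Three classes $(\Cof,\Fib,\W)$ form a \emph{model structure} if $(\Cof\cap\W,\Fib)$ and $(\Cof,\Fib\cap\W)$ are WFSs and $\W$ satisfies 2-out-of-3.
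\end{definition}

\begin{lemma}[Retract argument]\label{lem:retract}
Let $f = qj$. If $j \pitchfork f$, then $f$ is a retract of $q$; if $f \pitchfork q$, then $f$ is a retract of $j$. Hence $(\mathcal L,\mathcal R)$ is a WFS provided that the factorisations exist, the maps in $\mathcal L$ lift against those in $\mathcal R$, and both classes are closed under retracts.
\end{lemma}

\begin{proof}
A filler $d$ for the square $(1,q)$ from $j$ to $f$ gives a retraction $(d,1)\colon q \to f$ of $(j,1)\colon f \to q$. The second claim is dual. For the last, factor a map having the relevant lifting property and apply one of the first two claims.
\end{proof}

\begin{definition}
A \emph{dominance} on a topos is a class of monomorphisms which contains the isomorphisms, is closed under composition, and consists of those monomorphisms whose characteristic map factors through some fixed subobject $\Sigma \subseteq \Omega$.
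\end{definition}

This is one of the two equivalent definitions in \cite{FvdB}. A dominance is clearly stable under pullback. It is also closed under retracts, because a retract of a monomorphism $v$ is a pullback of $v$. Indeed, let $(s',s)\colon u \to v$ have a retraction $(r',r)$. Then $u$ is monic, since $su = vs'$ is, and $sz = vy$ implies $z = rvy = ur'y$.

Recall also that in a topos the union of two subobjects is their pushout over their intersection \cite[A1.4.3]{Joh}. So a map out of a union is a pair of maps which agree on the intersection.

\section{The axiomatic set-up}\label{sec:setup}

From now on we fix the following data:
\begin{enumerate}
\item an elementary topos $\E$;
\item an object $\I$ of $\E$ with two points $0,1\colon 1 \to \I$;
\item a dominance $\Cof$, whose members are called \emph{cofibrations}, which is closed under finite unions (including the empty one) and contains the map $[0,1]\colon 1+1 \to \I$.
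\end{enumerate}
These are the assumptions of \cite{FvdB} with the connections left out. We write $\partial\I \subseteq \I$ for the subobject $[0,1]$.

\begin{example}
One may take all monomorphisms as cofibrations in the effective topos with $\I = \nabla 2$, or in simplicial sets with $\I = \Delta[1]$. The same works in cartesian cubical sets with the representable interval. That interval has no connections, since the only maps $\I\times\I \to \I$ are projections and constants.
\end{example}

The maps $0 \to B$ and $B+B \cong \partial\I\times B \subseteq \I\times B$ are cofibrations. So is $\{i\} \subseteq \I$ for $i \in \{0,1\}$, because the two inclusions $1 \to 1+1$ are classified by $[\top,\bot]$ and $[\bot,\top]$, which factor through $\Sigma$. Taking pullbacks and unions, we find that every cofibration $A \subseteq B$ gives rise to cofibrations
\[
\partial\I\times B \,\cup\, \I\times A \;\subseteq\; \I\times B
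\qquad\text{and}\qquad
\{i\}\times B \,\cup\, \I\times A \;\subseteq\; \I\times B .
\]
Those of the second kind will be called \emph{open boxes}. They are the Leibniz products $\partial_i \mathbin{\hat\otimes} u$ of \cite{FvdB}.

\begin{definition}
A map $p$ is a \emph{fibration} if all open boxes lift against it, and a \emph{trivial fibration} if all cofibrations do. An object $X$ is \emph{fibrant} if $X \to 1$ is a fibration, and $\E_f$ is the full subcategory of fibrant objects.
\end{definition}

Every trivial fibration is a fibration, and the domain of a fibration with fibrant codomain is fibrant.

\subsection{The homotopy relation}

A \emph{homotopy} is a map $H\colon \I\times B \to X$. Its restrictions to $\{0\}\times B$ and $\{1\}\times B$ are written $H_0,H_1\colon B \to X$, and we write $H\colon H_0 \simeq H_1$. For $u\colon A \to B$ we abbreviate $H\circ(\I\times u)$ to $Hu$. In this notation, $p\colon X \to Y$ is a fibration precisely when the following holds for all cofibrations $u\colon A \to B$ and both $i \in \{0,1\}$.

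\begin{itemize}
\item[(F)] Let $H\colon \I\times A \to X$ and $K\colon \I\times B \to Y$ satisfy $pH = Ku$, and let $d$ be a filler for the square $(H_i,K_i)$. Then there is a homotopy $L\colon \I\times B \to X$ with $L_i = d$, $Lu = H$ and $pL = K$.
\end{itemize}

For $A = 0$ this says that homotopies can be lifted along $p$, starting from either end. In general $L_{1-i}$ is a filler for $(H_{1-i},K_{1-i})$, which proves the following.

\begin{lemma}\label{lem:move}
Let $u$ be a cofibration, $p$ a fibration, and $H,K$ homotopies with $pH = Ku$. Then $(H_0,K_0)$ has a filler if and only if $(H_1,K_1)$ has one. In particular, if two maps into a fibrant object are homotopic and one extends along $u$, then so does the other. \qed
\end{lemma}

\begin{proposition}\label{prop:congruence}
The relation $\simeq$ is a congruence on $\E_f$.
\end{proposition}

\begin{proof}
It is reflexive, by constant homotopies, and is preserved by composition on either side. For maps $g,h\colon B \to X$, we have $g \simeq h$ exactly when $[g,h]$ extends along the cofibration $B+B \to \I\times B$. Suppose that $X$ is fibrant, $f \simeq g$ and $f \simeq h$. Then $[f,f] \simeq [g,h]$ and $[f,f]$ extends, so $g \simeq h$ by Lemma~\ref{lem:move}. A reflexive relation with this property is symmetric and transitive.
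\end{proof}

A map $f$ is a \emph{homotopy equivalence} if there is a map $g$ with $gf \simeq 1$ and $fg \simeq 1$. In $\E_f$ these are the maps which become isomorphisms in the quotient category $\E_f/{\simeq}$. Hence:

\begin{corollary}\label{cor:2of3}
The homotopy equivalences in $\E_f$ satisfy 2-out-of-3 and are closed under retracts. \qed
\end{corollary}

\subsection{Deformation retracts}

We come to the main step. Note that the homotopy in the next lemma is arbitrary: no condition is imposed on its restriction to $A$.

\begin{lemma}\label{lem:key}
Let $u\colon A \to B$ be a cofibration, and suppose that $r\colon B \to A$ satisfies $ru = 1_A$ and $ur \simeq 1_B$. Then $u$ lifts against every fibration.
\end{lemma}

\begin{proof}
Let $(a,b)$ be a square from $u$ to a fibration $p\colon X \to Y$. Composing the given homotopy with $b$, we get $K\colon bur \simeq b$. The homotopy $Ku$ ends at $bu = pa$, so by (F) for $0 \to A$ it lifts to a homotopy $H\colon \I\times A \to X$ with
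\[
pH = Ku \qquad\text{and}\qquad H_1 = a .
\]
The square $(H_0,K_0)$ has the filler $H_0r$, since
\[
(H_0r)u = H_0 \qquad\text{and}\qquad p(H_0r) = K_0ur = burur = bur = K_0 .
\]
By Lemma~\ref{lem:move}, the square $(H_1,K_1) = (a,b)$ has a filler too.
\end{proof}

\begin{corollary}\label{cor:lifting}
A cofibration $u\colon A \to B$ in $\E_f$ which is a homotopy equivalence lifts against every fibration.
\end{corollary}

\begin{proof}
Let $g$ be a homotopy inverse. The map $gu$ extends along $u$ and is homotopic to $1_A$. So by Lemma~\ref{lem:move} there is an $r$ with $ru = 1_A$. Then $ur \simeq urug = ug \simeq 1_B$, and Lemma~\ref{lem:key} applies.
\end{proof}

\section{The model structure}\label{sec:model}

\subsection{Factorisation through a trivial fibration}

The first factorisation is a fibrewise partial map classifier; see \cite{Ros} and \cite[Section 4.4]{BG}.

\begin{proposition}\label{prop:first}
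Every map $f\colon X \to Y$ in $\E$ is a cofibration followed by a trivial fibration. Every trivial fibration is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $M \subseteq Y\times\Omega^X$ be the object of pairs $(y,S)$ such that
\[
\forall x,x' \in S\; (x = x'), \qquad \forall x \in S\; (fx = y), \qquad (\exists x.\, x \in S) \in \Sigma .
\]
Reading $S$ as the graph of a partial map, we see that a map $Z \to M$ is a triple $(b,Z',a)$ consisting of a map $b\colon Z \to Y$, a subobject $Z' \subseteq Z$ which is a cofibration, and a map $a\colon Z' \to X$ with $fa = b|_{Z'}$. Precomposition acts on triples by pullback. Let $q\colon M \to Y$ be the projection and let $j\colon X \to M$ be the triple $(f,X,1_X)$, so that $f = qj$.

The map $j$ identifies $X$ with the subobject of $M$ on which $S$ is inhabited. By the third condition, this is a cofibration. A square from a cofibration $A \subseteq B$ to $q$ consists of a map $b\colon B \to Y$ and a triple $(b|_A,A',a)$ on $A$. Since the composite $A' \subseteq A \subseteq B$ is a cofibration, $(b,A',a)$ is a triple on $B$, and it is a filler. So $q$ is a trivial fibration.

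Now let $q\colon M \to Y$ be any trivial fibration. Lifting $0 \to Y$ against it gives a section $s$. The map $[sq,1_M]$ and the constant homotopy at $q$ form a square from $M+M \to \I\times M$ to $q$, and a filler is a homotopy $sq \simeq 1_M$.
\end{proof}

\subsection{Factorisation through a fibration}

The second factorisation comes from the mapping path space, as in \cite{Bro}.

\begin{proposition}\label{prop:second}
Every map $f\colon X \to Y$ in $\E_f$ factors in $\E_f$ as a cofibration which is a homotopy equivalence, followed by a fibration.
\end{proposition}

\begin{proof}
Put $P = \{(x,\gamma) \in X\times Y^{\I} \mid \gamma(0) = fx\}$. A map $Z \to P$ is a pair $(x,H)$ with $x\colon Z \to X$ and $H$ a homotopy starting at $fx$. Define $\pi\colon P \to X$ and $p\colon P \to Y$ by $\pi(x,H) = x$ and $p(x,H) = H_1$. Let $w\colon X \to P$ be $1_X$ paired with the constant homotopy at $f$. Then $\pi w = 1_X$ and $pw = f$.

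A square from a cofibration $u$ to $\pi$ consists of a map $x$ and a homotopy $H$ with $H_0 = fxu$. A filler amounts to a homotopy $L$ with $L_0 = fx$ and $Lu = H$, which exists by (F) for $Y \to 1$. So $\pi$ is a trivial fibration. It follows that $P$ is fibrant and, by 2-out-of-3, that $w$ is a homotopy equivalence.

To see that $p$ is a fibration, write $\J$ for the copy of $\I$ in the definition of $P$, and let $D = \{i\}\times B \cup \I\times A$ be an open box in $T = \I\times B$. A square from $D \subseteq T$ to $p$ consists of maps
\[
x\colon D \to X, \qquad H\colon \J\times D \to Y, \qquad y\colon T \to Y
\]
with $H_0 = fx$ and $H_1 = y|_D$. As $X$ is fibrant, $x$ extends to $\bar x\colon T \to X$. The maps $H$ and $[f\bar x,y]$ together define a map $\J\times D \cup \partial\J\times T \to Y$. After exchanging the first two factors of $\J\times\I\times B$, its domain is the open box
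\[
\{i\}\times(\J\times B) \;\cup\; \I\times(\partial\J\times B \cup \J\times A).
\]
As $Y$ is fibrant, this map extends to $\bar H\colon \J\times T \to Y$, and $(\bar x,\bar H)$ is a filler.

Finally, write $w = qj$ as in Proposition~\ref{prop:first}. Then $pq$ is a fibration, its domain is fibrant, and the cofibration $j$ is a homotopy equivalence by 2-out-of-3. So $f = (pq)j$ is as required.
\end{proof}

We can now prove the theorem of Frumin and Van den Berg, for an interval which need not have connections.

\begin{theorem}\label{thm:main}
Let $\E$, $\I$ and $\Cof$ be as in Section~\ref{sec:setup}. Then the cofibrations, the fibrations and the homotopy equivalences between fibrant objects form a Quillen model structure on $\E_f$.
\end{theorem}

\begin{proof}
Call these classes $\Cof$, $\Fib$ and $\W$. All three are closed under retracts and $\W$ satisfies 2-out-of-3, by Section~\ref{sec:prelim} and Corollary~\ref{cor:2of3}. Propositions~\ref{prop:first} and~\ref{prop:second} provide the two factorisations, with fibrant middle objects. By Corollary~\ref{cor:lifting}, the maps in $\Cof\cap\W$ lift against those in $\Fib$.

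In view of Lemma~\ref{lem:retract}, it remains to show that every $p \in \Fib\cap\W$ is a trivial fibration. Write $p = qj$ as in Proposition~\ref{prop:first}. Since $p$ and $q$ lie in $\W$, so does $j$, and hence $j \pitchfork p$ by Corollary~\ref{cor:lifting}. Thus $p$ is a retract of the trivial fibration $q$.
\end{proof}

\subsection{$\Pi$-types}

For completeness we add the fact from which \cite{FvdB} obtain $\Pi$-types with function extensionality. Here we do assume \emph{connections}: binary operations $\wedge$ and $\vee$ on $\I$ such that $\wedge$ has unit $1$ and absorbing element $0$, and $\vee$ has unit $0$ and absorbing element $1$. The argument is that of Gambino and Sattler \cite{GS}, phrased in terms of Lemma~\ref{lem:move}.

\begin{proposition}
If $\I$ has connections and $f\colon X \to Y$ is a fibration, then $\Pi_f\colon \E/X \to \E/Y$ preserves fibrations and trivial fibrations.
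\end{proposition}

\begin{proof}
We use the adjunction $f^* \dashv \Pi_f$. Trivial fibrations are preserved because $f^*$ preserves cofibrations. For fibrations, let $D \subseteq T = \I\times B$ be an open box over $Y$. We must show that its pullback $D' \subseteq T'$ along $f$ lifts against fibrations.

Suppose first that $i = 0$, and define $K\colon \I\times T \to T$ by $K(s,t,z) = (s\wedge t,z)$. Then $K_1 = 1_T$, the map $K_0$ lands in $D$, and $K$ maps $\I\times D$ into $D$. The projection $q\colon T' \to T$ is a fibration, so there is a homotopy $L\colon \I\times T' \to T'$ with $qL = Kq$ and $L_1 = 1_{T'}$. It follows that $L_0$ lands in $D'$ and that $L$ restricts to $L'\colon \I\times D' \to D'$. Given a square $(a,b)$ from $D' \subseteq T'$ to a fibration, the homotopies $aL'$ and $bL$ end at $(a,b)$ and start at a square with filler $aL_0$. Now apply Lemma~\ref{lem:move}. For $i = 1$, use $\vee$ and exchange the two ends.
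\end{proof}

\section{Conclusion}

The lifting axioms of Theorem~\ref{thm:main} come down to three uses of the definition of a fibration: one to find a retraction, one to move a lifting problem backwards, and one to move its solution forwards. These replace the theory of strong homotopy equivalences in the original proof. Two-dimensional boxes are filled only for the two classical purposes of composing homotopies and constructing path spaces, and connections are used only for $\Pi$-types.

\begin{thebibliography}{99}

\bibitem{BG} J.~Bourke and R.~Garner. Algebraic weak factorisation systems I: accessible AWFS. \emph{J. Pure Appl. Algebra} 220 (2016), 108--147.

\bibitem{Bro} K.~S.~Brown. Abstract homotopy theory and generalized sheaf cohomology. \emph{Trans. Amer. Math. Soc.} 186 (1973), 419--458.

\bibitem{CS} E.~Cavallo and C.~Sattler. Relative elegance and cartesian cubes with one connection. arXiv:2211.14801.

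\bibitem{Cis02} D.-C.~Cisinski. Th\'eories homotopiques dans les topos. \emph{J. Pure Appl. Algebra} 174 (2002), 43--82.

\bibitem{Cis19} D.-C.~Cisinski. \emph{Higher Categories and Homotopical Algebra}. Cambridge University Press, 2019.

\bibitem{DS} W.~G.~Dwyer and J.~Spali\'nski. Homotopy theories and model categories. In \emph{Handbook of Algebraic Topology}, North-Holland, 1995, 73--126.

\bibitem{FvdB} D.~Frumin and B.~van den Berg. A homotopy-theoretic model of function extensionality in the effective topos. arXiv:1701.08369.

\bibitem{GS} N.~Gambino and C.~Sattler. The Frobenius condition, right properness, and uniform fibrations. \emph{J. Pure Appl. Algebra} 221 (2017), 3027--3068.

\bibitem{Hen} S.~Henry. Weak model categories in classical and constructive mathematics. arXiv:1807.02650.

\bibitem{Hov} M.~Hovey. \emph{Model Categories}. American Mathematical Society, 1999.

\bibitem{Joh} P.~T.~Johnstone. \emph{Sketches of an Elephant: A Topos Theory Compendium}, vol.~1. Oxford University Press, 2002.

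\bibitem{OP} I.~Orton and A.~M.~Pitts. Axioms for modelling cubical type theory in a topos. arXiv:1712.04864.

\bibitem{Ros} G.~Rosolini. \emph{Continuity and Effectiveness in Topoi}. D.Phil. thesis, University of Oxford, 1986.

\bibitem{Sat} C.~Sattler. The equivalence extension property and model structures. arXiv:1704.06911.

\end{thebibliography}

\end{document}
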